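# Knightian Auctions Beyond a Single Good

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study auctions whose players know their own valuations only within a factor $1\pm\delta$ and may play any undominated strategy. For a single good and $n$ players, Chiesa, Micali and Zhu showed that the best guaranteed fraction of the maximum social welfare is $\frac{(1-\delta)^2+4\delta/n}{(1+\delta)^2}$.

On the positive side, we determine the optimum for every single-parameter domain. It is the same expression, with $n$ replaced by the domain's fractional covering number.

On the negative side, no such formula holds for combinatorial auctions. With $m$ goods, no mechanism guarantees more than $\frac12+\frac{4}{\delta m}$, and for very small $\delta$ every mechanism loses $\Omega(2^m\delta/m)$. We also construct a mechanism that is nearly efficient whenever $\delta m$ is small. Thus, for any fixed number $n\ge2$ of players, the optimal guarantee tends to 1 if and only if $\delta m\to0$.

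## 1 Introduction

This paper asks how much social welfare can be guaranteed when Knightian players compete for more than one good.

### 1.1 Knightian Players

A Knightian player $i$ knows only a set $K_i$ of candidates for his true valuation. The *inaccuracy* is $\delta$ if the candidates for each of his values lie in an interval $[(1-\delta)x,(1+\delta)x]$. The designer knows $\delta$, but not the sets.

Chiesa, Micali and Zhu [CMZ11] proved that dominant-strategy mechanisms then do essentially no better than a lottery. We follow them in assuming only that the players avoid dominated strategies. A mechanism must perform well for every undominated profile and every choice of true valuations.

### 1.2 Informal Discussion of Our Results

#### 1.2.1 The Exact Optimum for Single-Parameter Domains

In a single-parameter domain, the mechanism serves one set of players from a known family $\mathcal F$. The *fractional covering number* $\chi$ is the least total weight that can be placed on sets of $\mathcal F$ so that each player is covered with weight at least 1.

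**Theorem 1 (informal).** *In every single-parameter domain, the optimal guarantee is*
$$\frac{(1-\delta)^2+4\delta/\chi}{(1+\delta)^2}.$$

For one good $\chi=n$, and we recover Theorems 4 and 5 of [CMZ11]. For $k\le n$ identical goods and unit demand, $\chi=n/k$. For single-minded players with known bundles, $\chi$ is the fractional chromatic number of the conflict graph.

#### 1.2.2 A Threshold for Combinatorial Auctions

Theorem 1 suggests that a loss of $O(\delta)$ might be achievable in all auctions. This is false.

**Theorem 2 (informal).** *With $m$ goods and at least two players, every mechanism loses an $\Omega(\min\{\delta m,1\})$ fraction of the maximum social welfare, and none guarantees more than $\frac12+\frac4{\delta m}$.*

With two players, giving all goods to a random player guarantees $\frac12$. So for every fixed $\delta>0$, this lottery is asymptotically optimal as $m$ grows. The next theorem shows that $\delta\approx1/m$ is the right threshold.

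**Theorem 3 (informal).** *Some mechanism loses only an $O\big(\sqrt{n^3\delta m}\,\log\frac1{\delta m}\big)$ fraction of the maximum social welfare.*

By comparison, the VCG mechanism can lose $2^m-3$ times the additive inaccuracy [CMZ14b], so it tolerates only exponentially small inaccuracy.

#### 1.2.3 An Exponential Factor Is Unavoidable

One might attribute the factor $2^m$ to a defect of VCG. In fact it appears in every mechanism.

**Theorem 4 (informal).** *For $\delta\le 8^{-m}/(2m)$, every mechanism loses an $\Omega(2^m\delta/m)$ fraction, and every deterministic mechanism an $\Omega(2^m\delta)$ fraction. VCG loses $O(\min\{n,m\}2^m\delta)$. The corresponding lower bounds hold for additive inaccuracy of any size.*

We locate the threshold for fixed $n$, but we do not determine the order of the optimal loss in every range. Section 10 lists the remaining gaps.

### 1.3 Two Techniques

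**The Dominance Cycle Lemma.** Let a player's candidate set travel around a cycle, and at each step replace his strategy by an undominated one that is at least as good. In a finite mechanism this process has a stationary distribution. Summing around the cycle eliminates the prices and bounds how much the player's allocation can move. Theorems 2 and 4 use cycles along which an efficient allocation must move more than that.

**Correcting a bid by a power of its error.** In Theorem 3 we dominate an inaccurate bid by moving each coordinate in proportion to the $k$-th power of its error, with $k\approx m$. The largest error then outweighs all $2^m$ other coordinates.

## 2 Prior Work

The model is due to [CMZ11] and builds on the decision theory of Knight and Bewley. The same authors later studied additive inaccuracy in four papers:

- For identical goods with decreasing marginal values, the Vickrey mechanism is asymptotically optimal as $n$ grows [CMZ15].
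- In single-parameter domains, undominated bids in weakly dominant-strategy truthful mechanisms lie between the extreme candidates [CMZ14a]. That paper does not determine the optimal guarantee.
- In combinatorial auctions, VCG can lose an exponential multiple of the inaccuracy [CMZ14b].
- VCG performs well if the players are further assumed to minimize regret [CMZ14c].

We know of no earlier mechanism that improves on VCG for Knightian combinatorial auctions in undominated strategies, and of no earlier lower bound exponential in $m$ that applies to all mechanisms.

Implementation in undominated strategies by bounded mechanisms goes back to Jackson [J92]. Our cycle lemma extends the back-and-forth argument behind the Undominated Intersection Lemma of [CMZ11]. It is related to Rochet's cyclic monotonicity [R87] and to Yamashita's bounds for undominated strategies [Y15].

The mechanism of Theorem 1 optimizes over a fixed range of lotteries, as in [DD09, DRY11], and uses discrete Myerson prices [M81]. The mechanism of Theorem 3 starts from the exponential mechanism [MT07], made truthful as in Huang and Kannan [HK12]. Mixing it with a small mechanism that gives strict incentives is an idea of Nissim, Smorodinsky and Tennenholtz [NST12].

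## 3 Knightian Auctions

**Contexts.** There are $n$ risk-neutral players with quasi-linear utilities. All values are integers in $[0,B]$. We consider two kinds of domains.

- *Single-parameter.* An allocation is a set in a family $\mathcal F\subseteq2^{[n]}$ whose union is $[n]$. Player $i$ has value $\theta_i$ if he is served, and 0 otherwise.
- *Combinatorial.* An allocation gives the players disjoint bundles of $[m]$. A valuation is a monotone function $\theta_i$ on bundles with $\theta_i(\emptyset)=0$. Here $n\ge2$.

Throughout, $\delta\in(0,1)$ and $r=\frac{1+\delta}{1-\delta}$. A nonempty candidate set $K_i$ is *$\delta$-approximate* if $\theta\le r\theta'$ coordinatewise for all $\theta,\theta'\in K_i$. We write SW and MSW for the realized and the maximum social welfare.

**Mechanisms.** As in [CMZ11], a mechanism gives each player a finite set of pure strategies. It maps each profile to a possibly random allocation and prices.

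## 4 Knightian Dominance

A mixed strategy $\sigma$ of player $i$ *very weakly dominates* $\sigma'$ relative to $K_i$ if its expected utility is at least as large for every $\theta_i\in K_i$ and every subprofile of the opponents. It *dominates* $\sigma'$ if at least one of these inequalities is also strict. The set of pure strategies that no mixed strategy dominates is $\mathsf{UDed}_i(K_i)$.

A mechanism *guarantees* $\rho$ if $\mathbb E[\mathrm{SW}]\ge\rho\,\mathrm{MSW}$ for all $\delta$-approximate $K_1,\dots,K_n$, all true valuations in these sets, and all undominated profiles. The inequality then also holds for mixed strategies supported on undominated ones.

For combinatorial auctions, the *optimal loss* is
$$\lambda(n,m,\delta)=\sup_B\ \inf\{1-\rho:\text{some mechanism for bound }B\text{ guarantees }\rho\}.$$
We write $\lambda_{\det}$ when only deterministic mechanisms are allowed. Both quantities are nondecreasing in $m$, since extra goods may be worthless.

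The lower bounds in Sections 7 and 8 use finitely many rational valuations, which become integers after scaling. In those sections, players $3,\dots,n$ have candidate set $\{0\}$ and play fixed undominated strategies.

## 5 Formal Statement and Proof of Theorem 1

**Theorem 1.** *Let $\mathcal F$ have fractional covering number $\chi$, and let $\alpha=\frac{(1-\delta)^2+4\delta/\chi}{(1+\delta)^2}$.*

*(a) For every $B$, some mechanism guarantees $\alpha$.*

*(b) No mechanism guarantees more than $\alpha+O(1/B)$, where the constant depends only on $\mathcal F$ and $\delta$.*

Let $P$ be the convex hull of the indicator vectors of the sets in $\mathcal F$. Put $q=1/\chi$ and $D=r^2-1$. Then
$$\alpha=\frac{1+Dq}{1+D},\qquad q=\max_{u\in P}\min_iu_i .$$
Fix $u\in P$ attaining this maximum. If $q=1$ we can serve everyone, so assume $q<1$.

### 5.1 Our Allocation Function

Set
$$\beta=\frac1{1+Dq},\qquad y_0=(1-\beta)q,\qquad y_1=y_0+\beta=\frac{1+Dq^2}{1+Dq}.$$
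We have $y_1>\alpha$, because $(1+D)(1+Dq^2)-(1+Dq)^2=D(1-q)^2$. Define
$$w(y)=\frac{\alpha-y}{y_1-y}\quad(y<\alpha),\qquad w(y)=0\quad(y\ge\alpha),\qquad \varphi(y)=\int_0^yw .$$
The function $\varphi$ is concave, nondecreasing and continuously differentiable.

Each player bids $v_i\in\{0,\dots,B\}$. Let $f(v)$ be the point of least Euclidean norm among the maximizers of $\sum_iv_i\varphi(f_i)$ over $f\in P$. The mechanism serves a random set of $\mathcal F$ with marginals $f(v)$. It charges player $i$, in expectation,
$$\sum_{z=0}^{v_i-1}\big(z+\tfrac12\big)\big(f_i(z+1,v_{-i})-f_i(z,v_{-i})\big).$$

**Lemma 5.1.** *For every undominated profile $v$ there is a profile $v'$ with $f(v')=f(v)$ and $\min K_i\le v_i'\le\max K_i$ for all $i$.*

*Proof.* Let $f$ and $f'$ be the allocations before and after player $i$ raises his bid. Adding their two optimality inequalities gives $\varphi(f_i')\ge\varphi(f_i)$. If this is strict, then $f_i'>f_i$. Otherwise both points are maximizers for both profiles, and the least-norm rule gives $f=f'$. So raising a bid either increases $f_i$ or leaves all of $f$ unchanged.

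Raising the bid from $z$ to $z+1$ changes $i$'s utility by $\theta_i-z-\frac12$ times the increase in $f_i$. Hence a bid below $\min K_i$ is dominated by $\min K_i$, unless the two bids give the same $f$ against every $v_{-i}$. The same holds for a bid above $\max K_i$. Now replace the bids one at a time. ∎

**Lemma 5.2.** *For $y\in[0,1]$, $s\in\{0,1\}$ and $t\in[1,1+D]$,*
$$t\,(y-\alpha s)\ \ge\ (1+D)\,w(y)\,(y-y_0-\beta s).$$

*Proof.* If $y\ge\alpha$, the right side is 0 and the left side is nonnegative. Let $y<\alpha$. For $s=1$, the right side equals $(1+D)(y-\alpha)\le t(y-\alpha)$. For $s=0$, it is at most $y$, by the identity
$$y(y_1-y)-(1+D)(\alpha-y)(y-y_0)=D(y-q)^2.\qquad∎$$

*Proof of (a).* By Lemma 5.1 we may assume $\theta_i=t_iv_i/r$ with $t_i\in[1,1+D]$. Let $S\in\mathcal F$ be optimal for $\theta$, and let $g=(1-\beta)u+\beta\mathbf 1_S\in P$. Since $g_i\ge y_0+\beta\mathbf 1_S(i)$ and $w\ge0$, Lemma 5.2 gives
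$$\sum_i\theta_if_i-\alpha\sum_{i\in S}\theta_i\ \ge\ r\sum_iv_i\,w(f_i)\,(f_i-g_i).$$
The right side is nonnegative by first-order optimality of $f$. ∎

### 5.2 Our Guarantee Is Optimal

*Proof of (b).* By linear programming duality, there is a nonzero vector $\omega$ of nonnegative integers with
$$W:=\max_{S\in\mathcal F}\omega(S)=q\sum_i\omega_i .$$
Let $N=\lfloor B/(r\max_i\omega_i)\rfloor$, which we may assume is large. For $\omega_i>0$, consider the two $\delta$-approximate sets
$$K_i^-=\{\lceil(N\omega_i+1)/r\rceil,\ N\omega_i+1\},\qquad K_i^+=\{N\omega_i,\ \lfloor rN\omega_i\rfloor\}.$$
The value $\bar\theta_i=N\omega_i+\frac12$ lies strictly between the two elements of each set.

Let $s_i$ maximize $i$'s utility at $\bar\theta_i$, summed over all pure subprofiles of his opponents. Utility is affine in $\theta_i$, so a strategy dominating $s_i$ relative to either set would have a larger sum. Thus $s_i$ is undominated for both sets. Players with $\omega_i=0$ have candidate set $\{0\}$ and play any undominated strategy. Let $f\in P$ be the resulting service probabilities.

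Draw $S\in\mathcal F$ with marginals $u$. Then $\mathbb E\,\omega(S)\ge q\sum_i\omega_i=W$. So $\omega(S)=W$ always, and $u_i=q$ whenever $\omega_i>0$. It follows that
$$\mathbb E\sum_{i\in S}\omega_if_i=q\sum_i\omega_if_i\le qW .$$
Fix $S$ with $\omega(S)=W$ and $\sum_{i\in S}\omega_if_i\le qW$.

Among the players with $\omega_i>0$, give those in $S$ the set $K_i^+$ and its larger value. Give the others $K_i^-$ and its smaller value. The profile is still undominated, $\mathrm{MSW}\ge rNW-O(1)$, and
$$\mathbb E[\mathrm{SW}]=\frac Nr\Big(\sum_i\omega_if_i+D\sum_{i\in S}\omega_if_i\Big)+O(1)\le\alpha\, rNW+O(1).\qquad∎$$

## 6 The Dominance Cycle Lemma

**Lemma 6.1.** *Fix a combinatorial mechanism, a player $i$, and finite candidate sets $K^1,\dots,K^\ell$. There are mixed strategies $\sigma^a$ supported on $\mathsf{UDed}_i(K^a)$, with $\sigma^0:=\sigma^\ell$, that have the following property. Fix any mixed strategies of the opponents, and let $x^a(S)$ be the probability that $i$ receives $S$ under $\sigma^a$. Then, for all $\theta^1\in K^1,\dots,\theta^\ell\in K^\ell$,*
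$$\sum_{a=1}^\ell\theta^a\cdot(x^a-x^{a-1})\ \ge\ 0 .$$

*Proof.* Fix $a$ and a pure strategy $s$. The mixed strategies that very weakly dominate $s$ relative to $K^a$ form a nonempty compact set. Choose one that maximizes $i$'s utility summed over $K^a$ and over all pure subprofiles. It is supported on $\mathsf{UDed}_i(K^a)$, since replacing a dominated strategy in its support would increase the sum.

These choices form the rows of a stochastic matrix $\Pi_a$. Let $\sigma^0$ be a stationary distribution of $\Pi_1\cdots\Pi_\ell$, and put $\sigma^a=\sigma^{a-1}\Pi_a$. Then $\sigma^\ell=\sigma^0$, and $\sigma^a$ very weakly dominates $\sigma^{a-1}$ relative to $K^a$. Writing $p^a$ for the expected price, we get $\theta^a\cdot(x^a-x^{a-1})\ge p^a-p^{a-1}$. Sum over $a$. ∎

## 7 Formal Statement and Proof of Theorem 2

**Theorem 2.** *For all $n\ge2$, $m\ge1$ and $\delta\in(0,1)$,*
$$\lambda(n,m,\delta)\ \ge\ \max\Big\{\frac12-\frac4{\delta m},\ \frac{\min\{\delta m,16\}}{64}\Big\}.$$

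*Proof.* Theorem 1 for one good gives $\lambda\ge\delta/2$. This proves the second bound for $m<16$. The first bound is vacuous for $m<8$, so let $m\ge8$.

Choose rationals $\kappa\in[\delta,\frac{2\delta}{1+\delta}]$ and $h\in[\kappa,1]$. List the bundles of size $\lfloor m/2\rfloor$ as $S_1,\dots,S_d$, and let $\bar S_j$ be the complement of $S_j$.

**The valuations.** For $0\le a\le d$, the valuation $\theta_1^a$ is 0 on smaller bundles and 1 on larger ones. On $S_j$ it is 1 if $j\le a$, and $1-h$ otherwise. The set $K_1^a$ consists of all valuations obtained from $\theta_1^a$ by lowering some of the values on $S_1,\dots,S_a$ to $1-\kappa$.

For $1\le b\le d+1$, define $\theta_2^b$ and $K_2^b$ in the same way using the bundles $\bar S_j$, with $\theta_2^b(\bar S_j)=1$ exactly when $j\ge b$. All these valuations are monotone, and all the sets are $\delta$-approximate.

Apply Lemma 6.1 to $K_1^0,\dots,K_1^d$ and to $K_2^{d+1},\dots,K_2^1$. This gives strategies $\sigma_1^a$ and $\sigma_2^b$.

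**Allocations cannot move much.** Fix $b$, and let $x_j^a$ be the probability that player 1 receives $S_j$ under $(\sigma_1^a,\sigma_2^b)$. Let $U(b,j)=\max_{a\ge j}x_j^a$, attained at $a_j$. In the lemma, use the candidates that lower $S_j$ exactly when $j\le a\le a_j$. The sum telescopes to
$$0\le h\sum_j(x_j^d-x_j^{j-1})-\kappa\sum_j\big(U(b,j)-x_j^{j-1}\big)\le h-\kappa\sum_jU(b,j),$$
where the last step uses $h\ge\kappa$. Thus $\sum_jU(b,j)\le h/\kappa$.

Symmetrically, let $V(a,j)$ be the maximum over $b\le j$ of the probability that player 2 receives $\bar S_j$. Then $\sum_jV(a,j)\le h/\kappa$.

**Efficiency requires movement.** Suppose the mechanism guarantees $1-\ell$. For $1\le b\le a\le d$, take the true valuations $\theta_1^a,\theta_2^b$. The allocations $(S_j,\bar S_j)$ with $b\le j\le a$ have welfare 2, and all others have welfare at most $2-h$. Hence
$$1-\frac{2\ell}h\ \le\ \sum_{j=b}^a\min\{U(b,j),V(a,j)\}.$$
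Divide by $a-b+1$ and sum over all pairs $b\le a$. The weights sum to
$$\sum_{t=1}^d\frac{d-t+1}t\ge d(\ln d-1)\ge\frac{dm}4,$$
using $d\ge2^m/(m+1)$ and $m\ge8$.

On the right, bound the minimum by $U$ if $a-j\le j-b$, and by $V$ otherwise. A given $U(b,j)$ is used at most $j-b+1$ times, each time with weight at most $1/(j-b+1)$. So its total weight is at most 1, and the same is true of each $V(a,j)$. The right side is therefore at most $2dh/\kappa$, which yields
$$\ell\ \ge\ \frac h2\Big(1-\frac{8h}{\kappa m}\Big).$$
Take $h=1$ for the first bound. For the second, when $m\ge16$, take $h=\min\{1,\kappa m/16\}$. ∎

## 8 Formal Statement and Proof of Theorem 4

A set has *additive inaccuracy* $\varepsilon$ if its members differ by at most $\varepsilon$ on each bundle. This is the model of [CMZ14b], in which values are real.

**Theorem 4.** *Let $n\ge2$, $m\ge4$ and $N=2^m-2$.*

*(a) For every $\varepsilon>0$ and every finite mechanism, there are candidate sets of additive inaccuracy $\varepsilon$, true valuations in them, and an undominated profile with*
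$$\mathbb E[\mathrm{SW}]<\mathrm{MSW}-\frac{N\varepsilon}{1200\,m}.$$
*For deterministic mechanisms, the loss exceeds $N\varepsilon/600$. All valuations used are monotone and of size $O(m8^m\varepsilon)$.*

*(b) If $\delta\le8^{-m}/(2m)$, then $\lambda=\Omega(2^m\delta/m)$ and $\lambda_{\det}=\Omega(2^m\delta)$.*

*(c) For all $\delta$, $\lambda\le\lambda_{\det}=O(\min\{n,m\}\,2^m\delta)$.*

### 8.1 The Lower Bounds

We move both players' valuations around a circle. At almost every change of the efficient allocation, the two players' contributions to the cycle inequalities cancel.

*Proof of (a).* Let $L$ be the claimed loss, and suppose the mechanism never loses more than $L$. Put $A=2N^2L$ and $\Lambda=A+\varepsilon\le8^m\varepsilon$. Fix any $G\ge m\Lambda$; for part (a), $G=m\Lambda$ suffices.

**The valuations.** Assign the $N$ proper nonempty bundles $S$ to equally spaced points $\alpha_S$ of $\mathbb R/\mathbb Z$. Write $\langle y\rangle\in[-\frac12,\frac12)$ for the residue of $y$. Let $a$ and $b$ range over the multiples of $h$ in $\mathbb R/\mathbb Z$, where $1/h$ is a large multiple of $4N$. On proper nonempty bundles, set
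$$\theta_1^a(S)=G+\Lambda|S|-A\langle a-\alpha_S\rangle^2,\qquad\theta_2^b(S)=G+\Lambda|S|-A\langle b+\alpha_{\bar S}\rangle^2 .$$
Both players value $[m]$ at $G+\Lambda m$.

Let $K_1^a$ consist of the valuations obtained by adding $\varepsilon$ to $\theta_1^a$ on any collection of proper nonempty bundles. Let $K_2^b=\{\theta_2^b\}$. All these valuations are monotone. Apply Lemma 6.1 to each player, going once around the circle in the positive direction.

**The cycle inequalities.** For an outcome at $(a,b)$, let $e_1,e_2$ be the residues that appear in the two players' values for their bundles. Set $e_i=0$ if the bundle is $\emptyset$ or $[m]$. For fixed $b$, define player 1's total movement
$$\mathrm{Mov}(b)=\sum_a\sum_{S\ne\emptyset,[m]}\big(x^{a-h}(S)-x^a(S)\big)_+ .$$
At each step, choose the candidate that adds $\varepsilon$ on the bundles whose probability decreases. Since $\langle y+h\rangle^2\le(\langle y\rangle+h)^2$, the lemma gives
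$$\varepsilon\,\mathrm{Mov}(b)\le\sum_a(\theta_1^a-\theta_1^{a+h})\cdot x^a\le A\big(2\,\mathbb E[e_1\mid b]+h\big),$$
where $a$ is uniform. For player 2 it gives $0\le A(2\,\mathbb E[e_2\mid a]+h)$. Averaging over uniform $a,b$ and adding,
$$\varepsilon\,\mathbb E\,\mathrm{Mov}(b)\ \le\ 2A\big(\mathbb E[e_1+e_2]+h\big).\tag{8.1}$$

**What efficiency implies.** Fix $(a,b)$, take the true valuations $\theta_1^a,\theta_2^b$, and let $u=\langle a+b\rangle$. Define $R$ by
$$\mathrm{SW}=2G+m\Lambda-A\,(u^2/2+R).$$
Call an outcome *regular* if players 1 and 2 receive complementary nonempty bundles and $e_1+e_2=u$. There are three cases.

- A regular outcome has $R=2(e_1-u/2)^2$.
- Any other outcome with complementary nonempty bundles has $e_1+e_2=u\pm1$. So $R\ge\frac12(1-|u|)^2-\frac12u^2=\frac12-|u|$.
- Every remaining outcome has $\mathrm{SW}\le2G+m\Lambda-A$, so again $R\ge\frac12-|u|$.

Choosing $\alpha_S$ nearest to $a-u/2$ gives an allocation with $R\le1/(2N^2)$. Therefore, for every $(a,b)$,
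$$\mathbb E[R\mid a,b]\le\frac1{2N^2}+\frac LA=\frac1{N^2}=:\mu .$$
If the mechanism is deterministic, then $R\le\mu$ holds surely.

**The right side of (8.1) is small.** We have $\mathbb E\,u\le0$. The difference $e_1+e_2-u$ vanishes on regular outcomes and is always at most $\frac32$. Given $(a,b)$, an irregular outcome has probability at most $\min\{1,\mu/(\frac12-|u|)\}$. As $h\to0$, the average of this bound over $u$ tends to
$$2\mu\Big(1+\ln\frac1{2\mu}\Big)\le4m\mu .$$
So the right side of (8.1) is at most $24mL+o(1)$.

For a deterministic mechanism, irregular outcomes require $\frac12-|u|\le\mu$. The right side is then at most $12L+o(1)$.

**The left side is large.** Suppose $|u|\le\frac14$. With probability at least $\frac34$ we have $R\le4\mu<\frac14$. The outcome is then regular, and player 1's bundle has $\alpha_S$ within $\sqrt2/N$ of $u/2-b$.

Fix $b$ and consider $u=-\frac14+\frac{6j}N$ for $j=0,\dots,\lfloor N/12\rfloor$. The corresponding arcs have centers $3/N$ apart, so consecutive arcs are disjoint. From one value of $j$ to the next, the probability of the earlier arc falls by at least $\frac12$. Hence $\mathrm{Mov}(b)\ge\frac12\lfloor N/12\rfloor\ge N/48$.

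Thus (8.1) gives $N\varepsilon/48\le24mL+o(1)$, or $N\varepsilon/48\le12L+o(1)$ in the deterministic case. For small $h$, each contradicts the choice of $L$. ∎

*Proof of (b).* Take $\varepsilon=1$ and a rational $G\in[\frac1{2\delta},\frac1\delta]$. The hypothesis on $\delta$ gives $G\ge m\Lambda$. Every nonzero value above is at least $G$, and $(r-1)G\ge1$, so the sets are $\delta$-approximate. Also $\mathrm{MSW}\le3G$. The relative loss is therefore at least $L/(3G)\ge L\delta/3$. ∎

### 8.2 The Upper Bound

*Proof of (c).* We may assume $\delta\le\frac13$. Run VCG, breaking ties by a fixed order on allocations. Bids are arbitrary functions on bundles that vanish on $\emptyset$ and take values in $[0,B]$ that are multiples of $h$, where $1/h$ is an integer and $h\le\delta$.

Let $c\in K_i$ be $i$'s true valuation. All candidates are within $\nu=(r-1)\mathrm{MSW}$ of $c$. Let $v$ be an undominated bid, and put $e=c-v$.

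Suppose the sorted values of $e$, including $e(\emptyset)=0$, have a gap larger than $2\nu+h$. Move $v$ by $h$ toward $c$ on all bundles on the side of the gap that does not contain $\emptyset$. Against any opponents' bids, either the allocation is unchanged, or $i$'s bundle moves from the low side of the gap to the high side. In the second case his utility rises, for every candidate, by more than $-h+(2\nu+h)-2\nu=0$.

Since $v$ is undominated, the second case never occurs. So the new bid always gives the same allocation, and it is also undominated. Repeating this step, we reach an equivalent bid with no such gap, and hence with $\|c-v\|_\infty\le2^m(2\nu+h)$.

Do this for every player. An allocation has at most $\min\{n,m\}$ nonempty bundles, so the loss is at most $2\min\{n,m\}\,2^m(2\nu+h)$. Finally, $\mathrm{MSW}$ is either 0 or at least 1. ∎

## 9 Formal Statement and Proof of Theorem 3

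**Theorem 3.** *There is an absolute constant $C$ such that, for all $n\ge2$ and $\delta m\le\frac12$,*
$$\lambda(n,m,\delta)\le C\sqrt{n^3\delta m}\,\log\frac1{\delta m}.$$

Let $\eta$ be the largest power of two that is at most $\sqrt{\delta m/n}$. Let $k$ be the least odd integer that is at least $m+\log_2(n/\eta)$. Put $\kappa=r-1$ and $\zeta=400n\eta$.

We may assume the claimed bound is below 1. With $C$ large, this gives $r\le2$, $\kappa\le\eta\le\frac12$, $\log(n/\eta)=O(\log\frac1{\delta m})$, and
$$\pi_0:=1-n\zeta\,\big(2\log_2(1/\eta)+2\big)>0 .$$

### 9.1 Our Mechanism

Player $i$ announces a *scale* $z_i\in\{1,2,4,\dots,2^{\lceil\log_2B\rceil}\}$ and a *bid* $v_i:2^{[m]}\to[0,z_i]$ with $v_i(\emptyset)=0$. Bid values lie in a finite grid that contains the integers of $[0,z_i]$. The grid is fixed in Lemma 9.3.

Let $T=\max_jz_j$ and $Z_i=\max_{j\ne i}z_j$. Player $i$ is *active* if $z_i\ge\eta T$, and *alone* if he is the only active player. The mechanism runs at most one of the following.

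**Side sales.** Player $i$'s *window* is $[\eta Z_i,\,2Z_i/\eta]$. For each $i$ and each power of two $w\ge2$ in his window, the following happens with probability $\zeta$: if $z_i\ge w$, he buys all the goods at price $w/8$. These events have total probability at most $1-\pi_0$.

**The core auction.** This is run with probability exactly $\pi_0$. Inactive players receive and pay nothing. A player who is alone receives all the goods for free.

If several players are active, define $g_i$ on $[0,\infty)$ by $g_i(0)=0$ and
$$g_i'(y)=1-\eta+\eta\min\{y/z_i,1\}.$$
Let $\tau=\eta T/k$. For an allocation $A$ among the active players, let
$$\mathrm{score}(A)=\sum_{i:\,A_i\ne\emptyset}\big(g_i(v_i(A_i))-2\eta T\big).$$
A tentative allocation is drawn as follows.

- With probability $1-\eta$, draw $A$ with probability proportional to $e^{\mathrm{score}(A)/\tau}$. We call this the *Gibbs draw*.
- With probability $\eta$, draw a player and a bundle uniformly. If the player is active, assign him that bundle.

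Each player keeps his tentative bundle $S$ with probability $g_i'(v_i(S))$, and otherwise receives nothing.

The probability that $i$ finally receives $S\ne\emptyset$ is $\partial\Psi/\partial v_i(S)$, where $\Psi$ is the convex function
$$\Psi(v)=(1-\eta)\,\tau\ln\sum_Ae^{\mathrm{score}(A)/\tau}+\frac{\eta}{n2^m}\sum_{i\text{ active}}\sum_Sg_i(v_i(S)).$$
Fix the opponents' strategies and $i$'s scale $z$, and put $V_z(y)=\Psi(y,v_{-i})-\Psi(0,v_{-i})$. Player $i$ pays $v_i\cdot\nabla V_z(v_i)-V_z(v_i)\ge0$.

Extend this notation by $V_z=0$ if $i$ is inactive, and by $V_z(y)=y([m])$ if he is alone. In all cases, $V_z$ is convex and nondecreasing on nonnegative vectors, $V_z(0)=0$, and its gradient has $\ell_1$ norm at most 1. Player $i$'s utility in the core auction is
$$V_z(v_i)+\nabla V_z(v_i)\cdot(\theta-v_i)\ \le\ V_z(\theta).\tag{9.1}$$

### 9.2 Undominated Scales Are Accurate

Fix a player $i$ and any $c\in K_i$. Write $\bar c=c([m])$ and $Z=Z_i$. Every $\theta\in K_i$ satisfies $\|\theta-c\|_\infty\le\kappa\bar c$.

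**Lemma 9.1.** *Let $z<z'$ be scales with $\bar c\le z'$. Then $V_{z'}(c)\ge V_z(c)-20n\eta z'$. If $z'=2z$, then also $V_z(c)\ge V_{z'}(c)-20n\eta z'$.*

*Proof.* First suppose $z'\le Z$. Then $T$ and the set of other active players are the same under both scales.

- If $i$ is inactive under both, there is nothing to prove.
- If he is active under both, only $g_i$ changes. Its values at $c$ change by at most $\eta\bar c$, and hence so does $V(c)$.
- If he is active only under $z'$, then $V_z=0$, and the first claim holds. If also $z'=2z$, then $z'=\eta T$. At bid $c$, emptying his bundle raises the score of any allocation by at least $\eta T=k\tau$. So his tentative bundle is nonempty with probability at most $2^me^{-k}+\eta\le2\eta$. By convexity, $V_{z'}(c)\le c\cdot\nabla V_{z'}(c)\le2\eta z'$.

Now suppose $z'>Z$. If $i$ is inactive under $z$, then $z'\neq2z$ and $V_z=0$, so we are done. Otherwise he is active under both scales. Let $\mathrm{OPT}(y)$ be the maximum welfare of the profile $(y,v_{-i})$, counting all players. It suffices to show that, under either scale,
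$$\big|V(c)-(\mathrm{OPT}(c)-\mathrm{OPT}(0))\big|\le10n\eta z'.$$

If $i$ is alone, this holds because the other players' bids total at most $n\eta z'$.

If he is not alone, let $y\in\{c,0\}$. All values involved, and $T$, are at most $z'$. Dropping the inactive players costs at most $n\eta z'$. Applying the $g_j$ costs at most $n\eta z'$, and the terms $2\eta T$ cost at most $2n\eta z'$. The log-sum exceeds the maximum score by at most $\tau m\ln(n+1)\le n\eta z'$. The factor $1-\eta$ and the last term of $\Psi$ change the value by at most a further $n\eta z'$ in either direction. Hence $|\Psi(y,v_{-i})-\mathrm{OPT}(y)|\le5n\eta z'$, as required. ∎

**Lemma 9.2.** *Every undominated strategy $(z,v)$ satisfies $\bar c\le z\le\max\{1,32\bar c\}$.*

*Proof.* By (9.1), switching to a strategy $(z^*,c)$ with $z^*\ge\bar c$ changes the core utility by at least $V_{z^*}(c)-V_z(c)-2\kappa\bar c$, for every $\theta\in K_i$.

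*Suppose $z<\bar c$.* Let $z^*$ be the least scale that is at least $\bar c$. Then $\theta([m])\ge\bar c/2>z^*/4$.

If none of $2z,4z,\dots,z^*$ lies in $i$'s window, then $z^*<\eta Z$ or $Z<\eta z$. So he is inactive under both strategies, or alone under both, and his outcome does not change.

Otherwise the additional side sales gain him at least $\zeta z^*/8$. By Lemma 9.1, he loses at most $22n\eta z^*$ in the core auction, which is less. This case occurs when $Z=z^*$. Thus $(z,v)$ is dominated.

*Suppose $z>\max\{1,32\bar c\}$.* Let $z^*=z/2$. If $z$ is outside the window, then again $i$ is inactive under both strategies or alone under both, and his outcome does not change.

Otherwise, as happens when $Z=z$, he avoids one side sale. This gains him $\zeta(z/8-\theta([m]))\ge\zeta z/16=25n\eta z$, while he loses at most $22n\eta z$ in the core auction. Again $(z,v)$ is dominated. ∎

### 9.3 Undominated Bids Are Accurate

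**Lemma 9.3.** *If the grid is fine enough, every undominated $(z,v)$ satisfies $\|v-c\|_\infty<16\kappa kz/\eta$.*

*Proof.* By Lemma 9.2, $\bar c\le z$. Put $\nu=\kappa z$ and $y_0=4\nu k/\eta$, and suppose $\|v-c\|_\infty\ge4y_0$. We first allow all real bids. Define
$$e_S=g_i'(v(S))\,\big(c(S)-v(S)\big),\qquad w_S=\frac{e_S^{\,k}}{g_i'(v(S))}.$$
Since $k$ is odd, the direction $w$ moves each coordinate toward $c$. It does not depend on the opponents' strategies. Since $g_i'\ge\frac12$, we have $\max_S|e_S|\ge2y_0$.

The bid has no effect on $i$'s outcome when he is inactive or alone. Fix any other subprofile, and any $\theta\in K_i$. Let $p_S$ be the probability that $i$ is assigned $S$ in the Gibbs draw, and put
$$q_S=(1-\eta)p_S+\frac\eta{n2^m},\qquad a_S=g_i'(v(S))\,\big(\theta(S)-v(S)\big).$$
Then $|a_S-e_S|\le\nu$ and $\sum_Sq_S\le1$. By (9.1), the derivative of the core utility along $w$ is
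$$(\theta-v)^{\mathsf T}\nabla^2V_z(v)\,w=\frac{1-\eta}\tau\,\mathrm{Cov}_p(a,e^k)+\frac\eta z\sum_Sq_S\big(\theta(S)-v(S)\big)w_S.\tag{9.2}$$

Write the covariance as $\frac12\mathbb E[(a_S-a_{S'})(e_S^k-e_{S'}^k)]$, with $S,S'$ drawn independently from $p$. A term is negative only if $a_S-a_{S'}$ and $e_S-e_{S'}$ have opposite signs. Both differences are then at most $2\nu$ in absolute value. Hence
$$\mathrm{Cov}_p(a,e^k)\ge-2\nu^2k\sum_Sp_S\,(|e_S|+2\nu)^{k-1}.$$
Also, $(\theta(S)-v(S))w_S\ge|e_S|^k(|e_S|-2\nu)$ and $1/\tau\le k/(\eta z)$. So (9.2) is at least $\frac\eta z\sum_Sq_SF(|e_S|)$, where
$$F(y)=y^k(y-2\nu)-\frac{y_0^2}8\,(y+2\nu)^{k-1}.$$

Since $y_0\ge8\nu k$, we have $(y+2\nu)^{k-1}\le2y^{k-1}$ for $y\ge y_0$. It follows that
$$F(y)\ge\tfrac12y^{k+1}\quad(y\ge y_0),\qquad F(y)\ge-\tfrac12y_0^{k+1}\quad(y\le y_0).$$
A bundle with $|e_S|\ge2y_0$ contributes at least $\frac\eta{n2^m}2^ky_0^{k+1}\ge y_0^{k+1}$ to the sum. All other bundles together contribute at least $-\frac12y_0^{k+1}$. Thus (9.2) is strictly positive.

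It remains to discretize. There are finitely many choices of $K_i$, $c$, $\theta$ and the scales. For each choice, the bids with $\|v-c\|_\infty\ge4y_0$ and the opponents' bids range over compact sets, on which (9.2) is continuous. So a sufficiently small fixed step along $w$ stays in $[0,z]$ coordinatewise and gains at least a fixed positive amount whenever $i$ is active and not alone. By uniform continuity, rounding the new bid to a fine enough grid preserves a strict gain. Hence $(z,v)$ is dominated. ∎

### 9.4 Proof of Theorem 3

Assume $\mathrm{MSW}\ge1$, and apply Lemmas 9.2 and 9.3 with $c$ equal to each player's true valuation. Then $T\le32\,\mathrm{MSW}$. Each inactive player has value below $\eta T$ for every bundle, and each bid is within $16\kappa kT/\eta$ of the truth.

If some player is alone, the core auction loses at most $n\eta T$.

Otherwise, the expected score of the Gibbs draw is within $\tau m\ln(n+1)\le n\eta T$ of the maximum score. The score of any allocation differs from its true welfare by $O(n\eta T+n\kappa kT/\eta)$. The Gibbs draw is used with probability $\pi_0(1-\eta)$, and each player keeps his bundle with probability at least $1-\eta$.

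In both cases, the relative loss is
$$O\Big(n^2\eta\log\frac1\eta+\frac{n\kappa k}\eta\Big).$$
Substituting $\eta=\Theta(\sqrt{\delta m/n})$, $\kappa=O(\delta)$ and $k=O(m\log\frac1{\delta m})$ proves the theorem. ∎

## 10 Conclusions

The single-good optimum extends exactly to all single-parameter domains. In combinatorial auctions with a fixed number of players, near-efficiency is possible precisely when $\delta m\to0$. Three questions remain open.

1. **The order of the loss below the threshold.** Applying Theorem 4(b) to a subset of the goods shows that $\lambda\ge\delta^{2/3+o(1)}$ when $m\ge\frac13\log_2\frac1\delta$. Theorem 3 has exponent $\frac12$. For very small $\delta$ and fixed $n$, our bounds for probabilistic mechanisms differ by a factor of $m$.
2. **Many players.** We do not know the right dependence on $n$ in Theorem 3. For $n\ge3$ and $m\to\infty$, we know only that the optimal guarantee is asymptotically between $1/n$ and $1/2$.
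3. **Computation.** The mechanism of Theorem 3 sums over all allocations, and we make no claim that it can be run efficiently.
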